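# Minimal systems without distal points are Li–Yorke chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every minimal system on a compact metric space that is not point-distal has a scrambled Cantor set. This solves Problem 5.23 of Akin, Glasner, Huang, Shao and Ye. It follows that minimal Li–Yorke sensitive systems are Li–Yorke chaotic. The theorem holds for all acting groups and in relative form. We also prove that every non-minimal transitive flow with dense almost periodic points is Li–Yorke chaotic, again for all groups. Two examples show the limits of the second result.

## 1. Introduction

Let $T$ be a continuous self-map of a compact metric space $(X,d)$. A pair $(x,x')$ is *proximal* if $\liminf_n d(T^nx,T^nx')=0$. A set is *scrambled* if every pair of distinct points in it is proximal and satisfies $\limsup_n d(T^nx,T^nx')>0$. The system is *Li–Yorke chaotic* if it has an uncountable scrambled set. A point is *distal* if it is proximal only to itself. A minimal system is *point-distal* if it has a distal point, and in that case the distal points are residual [E].

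**Problem** [AGHSY, Problem 5.23]. *Is every minimal system that is not point-distal Li–Yorke chaotic?*

The problem was raised again by Shao and Ye [SY, Question 3.1] and by Cao and Shao [CS, Question 2].

### Previous results

A minimal system is *strictly PI* if it is built by a tower of proximal and isometric extensions. It is *PI* if some proximal extension of it is strictly PI. To my knowledge, the best previous results on the Problem are these.

* Non-PI minimal systems are chaotic [AGHSY], and also Li–Yorke sensitive [SY]. Dai [D] proved chaos for non-PI extensions under arbitrary groups.
* Strictly PI systems that are not point-distal are chaotic. So are proximal extensions that are not almost one-to-one [AGHSY].
* Almost proximal extensions that are not almost finite-to-one are chaotic [CS].

General PI systems remained open. The difficulty is that a scrambled set in the auxiliary strictly PI extension may collapse when it is projected back.

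For non-minimal systems, Huang and Ye [HY] proved that Devaney chaos implies Li–Yorke chaos. This was extended to abelian groups in [DT, Ar]. More generally, a transitive system without isolated points is chaotic if its product with one of its subsystems is transitive [AGHSY]. Transitivity and non-minimality alone do not suffice [AGHSY].

### New results

**Theorem 1.** *Let $T$ be a transitive continuous map of a compact metric space $X$ whose minimal points are dense. Unless $(X,T)$ is minimal and point-distal, there are $\delta>0$ and a Cantor set $K\subset X$ such that*
$$\liminf_{n\to\infty}\operatorname{diam}T^nK=0,\qquad \limsup_{n\to\infty}d(T^nx,T^nx')\ge\delta\quad\text{for all distinct }x,x'\in K.$$

This solves the Problem. A Li–Yorke sensitive system has no distal point, which gives the following.

**Corollary 2.** *Every minimal Li–Yorke sensitive system is Li–Yorke chaotic.*

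This settles the minimal case of [AK, Question 2], which was singled out in [SY]. Without minimality the answer is negative [H].

We deduce Theorem 1 from two results about an arbitrary group $G$. A *flow* is a compact Hausdorff space on which $G$ acts by homeomorphisms. An *extension* is a continuous equivariant surjection. A point is *almost periodic* (a.p.) if its orbit closure is minimal. An *M-flow* is a topologically transitive flow with dense a.p. points. A pair is proximal if its orbit closure meets the diagonal. For an extension $\pi$, a point is *$\pi$-distal* if it is proximal to no other point of its fibre.

Call $H\subset G$ *thick* if for each finite $E\subset G$ there is $t$ with $Et\cup tE\subset H$. A *time scale* is a decreasing sequence $\mathcal H=(H_j)_{j\ge1}$ of thick sets. The main example is $H_j=\{n\ge j\}$ in $\mathbb Z$. Another is $H_j=G\setminus F_j$, where the $F_j$ are increasing compact subsets of a noncompact topological group.

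A subset $L$ of a metric flow is a *$(\delta,\mathcal H)$-chaotic set* if it is compact and uncountable and, for every $j$:

* there is $t\in H_j$ with $\operatorname{diam}tL<1/j$;
* for all distinct $z,z'\in L$ there is $t\in H_j$ with $d(tz,tz')>\delta$.

An extension $\pi:X\to Y$ of metric flows is *generically chaotic* if there is $\delta>0$ with the following property. For every time scale $\mathcal H$, each $x$ in some residual subset of $X$ belongs to a $(\delta,\mathcal H)$-chaotic subset of $\pi^{-1}(\pi x)$. This notion does not depend on the compatible metric. When $Y$ is a point, we call $X$ generically chaotic.

**Theorem A.** *For every extension $\pi:X\to Y$ of minimal metric flows, exactly one of the following holds.*

(a) *The $\pi$-distal points are residual in $X$.*

(b) *$\pi$ is generically chaotic.*

**Theorem B.** *Every non-minimal metric M-flow is generically chaotic.*

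Periodic points are a.p. Thus Theorem B shows that non-minimal Devaney chaotic actions on compact metric spaces are Li–Yorke chaotic, whatever the acting group. We do not claim that the scrambled pairs in Theorem A are recurrent.

### Method

We start from the idea of Dai [D]. In the core $\mathbb F_\infty$ of an Ellis group, any two nonempty $\tau$-open sets meet. The graphs of its elements therefore generate an M-flow. Dai then passes from generic points to generic fibres by a topological Fubini theorem.

Section 3 isolates this irreducibility property, finds it inside every M-flow, and extends it to all powers. This proves Theorem B and the weakly mixing part of Theorem A.

Section 4 treats the remaining PI case. A proximal step in the structure theory is a flow of closed subsets of $X$. Using idempotents, we choose one point from each such subset over a fixed base point, so that the chosen points are jointly proximal. The choice need not be measurable, but a category argument still shows that the points separate. The chaotic set is thus built in $X$ itself.

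## 2. Preliminaries

Write $R_\pi=\{(x,x'):\pi x=\pi x'\}$. Let $2^X$ be the flow of nonempty closed subsets of $X$. A map is *semi-open* if images of nonempty open sets have nonempty interior. We treat $G$ as discrete and use the following standard facts [Au, G, dV].

**(F1)** The semigroup $\beta G$ acts on every flow by $pz=\lim_{t\to p}tz$, compatibly with subflows, products and extensions. If $I$ is a minimal left ideal, then:

* $pz$ is a.p. for all $p\in I$ and all $z$;
* every a.p. point is fixed by an idempotent of $I$;
* $pv=p$ for all $p\in I$ and all idempotents $v\in I$.

For any idempotent $v$, the points $z$ and $vz$ are proximal. In a minimal flow every point proximal to $z$ has this form. A pair that is both proximal and a.p. lies on the diagonal.

**(F2)** The universal minimal flow $\mathbf M$ maps onto every minimal flow, and each of its endomorphisms is bijective. Hence every extension of $\mathbf M$ by a minimal flow is an isomorphism.

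**(F3)** Extensions of minimal flows are semi-open. For an extension $\theta$ of minimal metric flows, the continuity points of $y\mapsto\theta^{-1}(y)$ form an invariant residual set. If one fibre is a singleton, then the fibres over a residual set are singletons, and $\theta$ is called *almost one-to-one*.

We also use the two basic steps of the structure theory of minimal flows. See [EGS], [V] and [dV, Chapter VI]; the first is also recalled in [CS, §2]. An extension of minimal flows is *RIC* if it is open and the a.p. points are dense in each of its finite fibre powers.

**(F4)** Let $\pi:X\to Y$ be an extension of minimal flows. There is a minimal subflow $Q\subset 2^X$, each member of which lies in a fibre of $\pi$, with these properties. The induced extension $\theta:Q\to Y$ is proximal. The flow $X'=\{(x,A):x\in A\in Q\}$ is minimal. The projection $X'\to Q$ is RIC.

**(F5)** If $\pi:X\to Y$ is RIC and $R_\pi$ is not transitive, then $\pi$ factors as $X\to Z\to Y$, where $Z\to Y$ is distal (in fact equicontinuous) and not injective.

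The next lemma is the part of the topological Fubini theorem [D, Lemma 5.3] that we need.

**Lemma 2.1.** *A continuous semi-open surjection $\varphi:W\to Z$ of compact metric spaces preserves residual sets under images and preimages.*

*Proof.* Preimages of dense open sets are dense and open. For images, let $O_1,O_2,\dots$ be dense open sets, and let $U$ range over a countable base of $W$.

Each set $\varphi(U)\setminus\varphi(U\cap O_i)$ is nowhere dense. Indeed, if an open set $V$ meets $\varphi(U)$, then $\varphi(U\cap O_i\cap\varphi^{-1}V)$ is a subset of $V$ with nonempty interior. For $z$ outside these countably many sets, each $O_i$ is dense in $\varphi^{-1}(z)$. By Baire's theorem this fibre meets $\bigcap_iO_i$. ∎

We use the following form of the Kuratowski–Mycielski argument (compare [AGHSY, §4]). Put $e(x_0,\dots,x_n)=(x_0,\{x_1,\dots,x_n\})\in X\times2^X$.

**Lemma 2.2.** *Let $X$ be a metric flow, $\delta>0$, and $\mathcal H$ a time scale. Let $W_n\subset X^{n+1}$, $n\ge1$, be nonempty closed sets such that*
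$$(x_0,x_1,\dots,x_n)\in W_n\ \Longrightarrow\ (x_0,x_1,x_1,\dots,x_n,x_n)\in W_{2n}.$$
*Suppose that, for all $n,j$ and $0\le i<k\le n$, each of the following open conditions holds on a dense subset of $W_n$:*

* $(P_j)$: *$\operatorname{diam}t\{x_0,\dots,x_n\}<1/j$ for some $t\in H_j$;*
* $(S_j^{ik})$: *$d(tx_i,tx_k)>\delta$ for some $t\in H_j$.*

*Then $K\cup\{x\}$ is $(\delta,\mathcal H)$-chaotic for a residual set of $(x,K)$ in $\mathcal W=\overline{\bigcup_ne(W_n)}$.*

*Proof.* Let $O_j$ be the open set of pairs $(z,z')$ such that either $d(z,z')<1/j$, or $d(tz,tz')>\delta$ for some $t\in H_j$. Let $\mathcal G_j$ consist of those $(x,K)\in\mathcal W$ for which, with $L=K\cup\{x\}$:

1. $\operatorname{diam}tL<1/j$ for some $t\in H_j$;
2. $L\times L\subset O_j$;
3. $K$ is covered by finitely many open sets of diameter less than $1/j$, each containing at least two points of $K$.

All three conditions are open. To see that $\mathcal G_j$ is dense, take a tuple in $W_n$ and double its last $n$ coordinates. This does not change its image under $e$. Perturb the doubled tuple inside $W_{2n}$ so that $(P_j)$ and all the $(S_j^{ik})$ hold. Its coordinates are now distinct. If the perturbation is small, its image under $e$ satisfies 1–3.

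Let $(x,K)\in\bigcap_j\mathcal G_j$. By 3, $K$ is perfect and hence uncountable. Given distinct $z,z'\in L$ and an index $j$, apply 2 at an index $j'\ge j$ with $1/j'\le d(z,z')$. Together with 1, this shows that $L$ is chaotic. ∎

## 3. Irreducible families and M-flows

Let $\operatorname{Hom}(X)$ be the set of continuous equivariant maps $f:\mathbf M\to X$. By (F2), their graphs $\Gamma_f=\{(f(p),p):p\in\mathbf M\}$ are exactly the minimal subsets of $X\times\mathbf M$. For open $O\subset X\times\mathbf M$ put
$$[O]=\{f:\Gamma_f\cap O\ne\emptyset\}=\{f:\Gamma_f\subset GO\}.$$
These sets are closed under unions, and $[O]\cap[O']=[GO\cap GO']$. They therefore form a topology on $\operatorname{Hom}(X)$, a version of the $\tau$-topology.

A nonempty set $\mathcal C\subset\operatorname{Hom}(X)$ is *irreducible* if any two of its nonempty relatively open subsets meet. Put $W(\mathcal C)=\overline{\bigcup_{f\in\mathcal C}\Gamma_f}$.

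**Lemma 3.1.** *Let $\mathcal C\subset\operatorname{Hom}(X)$ and $\mathcal C'\subset\operatorname{Hom}(X')$ be irreducible.*

(i) *For continuous equivariant $\varphi:X\to Z$, the family $\varphi\circ\mathcal C$ is irreducible.*

(ii) *$\mathcal C\times\mathcal C'$ is irreducible in $\operatorname{Hom}(X\times X')$.*

*Proof.* (i) The map $f\mapsto\varphi\circ f$ is continuous, since the preimage of $[O]$ is $[(\varphi\times\mathrm{id})^{-1}O]$.

(ii) We argue as for products of irreducible varieties. For fixed $g$, the map $f\mapsto(f,g)$ is continuous, since the preimage of $[O]$ is $[\{(x,p):(x,g(p),p)\in O\}]$. The same holds in the other variable.

Let open sets $\mathcal O_1,\mathcal O_2$ contain points $(f_1,g_1),(f_2,g_2)$ of $\mathcal C\times\mathcal C'$, respectively. The two open sets $\{f:(f,g_i)\in\mathcal O_i\}$ meet $\mathcal C$, so they share some $f_*\in\mathcal C$. The two open sets $\{g:(f_*,g)\in\mathcal O_i\}$ meet $\mathcal C'$, so they share some $g_*\in\mathcal C'$. Then $(f_*,g_*)\in\mathcal O_1\cap\mathcal O_2$. ∎

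Dai obtains an M-flow from an irreducible family. We also need the converse.

**Lemma 3.2.** *Let $\rho:Z\to Y$ be an extension, with $Z$ an M-flow and $Y$ minimal. There is an irreducible $\mathcal C\subset\operatorname{Hom}(Z)$ such that $\rho\circ f$ is the same for all $f\in\mathcal C$, and the projection $\mathrm{pr}:W(\mathcal C)\to Z$ is onto and semi-open. If $Z$ is not minimal, then $|\mathcal C|\ge2$.*

*Proof.* Fix an extension $h:\mathbf M\to Y$. By compactness and Zorn's lemma, there is a subflow $W$ of $\{(z,p):\rho z=hp\}$ that is minimal among those projecting onto $Z$. Let $\mathcal C=\{f:\Gamma_f\subset W\}$. Then $\rho\circ f=h$ for $f\in\mathcal C$.

Each minimal subset of $Z$ is the image of a minimal subset of $W$. Since a.p. points are dense in $Z$, the subflow $W(\mathcal C)$ projects onto $Z$. Hence $W(\mathcal C)=W$. In particular, if $\mathcal C$ is a singleton then $Z$ is minimal.

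Let $O_1,O_2$ be nonempty open subsets of $W$. By the choice of $W$, the closed invariant sets $\mathrm{pr}(W\setminus GO_i)$ are proper subsets of $Z$. They cannot cover $Z$, because $Z$ is transitive. So $GO_1\cap GO_2$ is a nonempty open subset of $W$, and it meets some $\Gamma_f$ with $f\in\mathcal C$. Thus $\mathcal C$ is irreducible.

Finally, let $O\subset W$ be nonempty and open, and choose a nonempty open $O_1$ with $\overline{O_1}\subset O$. The complement of $\mathrm{pr}(W\setminus GO_1)$ contains a closed set $B$ with nonempty interior. Finitely many translates of $O_1$ cover the compact set $\mathrm{pr}^{-1}B$. Hence finitely many translates of the closed set $\mathrm{pr}(\overline{O_1})$ cover $B$, and this set has nonempty interior. ∎

**Proposition 3.3.** *Let $\pi:X\to Y$ be an extension of metric flows. Let $\mathcal C\subset\operatorname{Hom}(X)$ be irreducible with $|\mathcal C|\ge2$. Suppose that $\pi\circ f$ is the same for all $f\in\mathcal C$, and that $W(\mathcal C)\to X$ is onto and semi-open. Then $\pi$ is generically chaotic.*

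*Proof.* Choose $f,f'\in\mathcal C$, $p_*\in\mathbf M$ and $\delta>0$ with $d(f(p_*),f'(p_*))>\delta$. Fix a time scale, and set
$$W_n=\overline{\{(f_0(p),\dots,f_n(p)):f_i\in\mathcal C,\ p\in\mathbf M\}}.$$
These sets have the doubling property of Lemma 2.2.

We claim that $\bigcup_{t\in H_j}t^{-1}V$ is dense in $W_n$ whenever $V\subset W_n$ is nonempty and open. Let $U\subset W_n$ be nonempty and open. By Lemma 3.1, $\mathcal C^{n+1}$ is irreducible, so the image $N$ of one of its members meets both $U$ and $V$. As $N$ is minimal, $N\subset E^{-1}V$ for some finite $E\subset G$. Choose $s$ with $Es\subset H_j$, and choose $z\in N\cap U$. Then $gsz\in V$ for some $g\in E$. This proves the claim.

Now $W_n$ contains constant tuples. For any $i<k$ it also contains a tuple with $d(x_i,x_k)>\delta$. The claim therefore gives the density hypotheses of Lemma 2.2. For every $(x,K)$ in the resulting space $\mathcal W$, we have $K\subset\pi^{-1}(\pi x)$.

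By Lemma 2.1, it remains to show that $\mathcal W\to X$, $(x,K)\mapsto x$, is onto and semi-open. For $f_1,\dots,f_n\in\mathcal C$, the formula
$$(x,p)\longmapsto e(x,f_1(p),\dots,f_n(p))$$
defines a continuous map $W(\mathcal C)\to\mathcal W$ that preserves the first coordinate. The images of these maps have dense union in $\mathcal W$. Both properties therefore follow from those of $W(\mathcal C)\to X$. ∎

**Proof of Theorem B.** Apply Lemma 3.2 and Proposition 3.3 with $Y$ a point. ∎

The following corollary applies in particular to Dai's canonical M-flow of a non-PI extension.

**Corollary 3.4.** *Let $\pi:X\to Y$ be an extension of minimal metric flows. If $R_\pi$ contains a non-minimal M-flow $Z$, then $\pi$ is generically chaotic.*

*Proof.* Apply Lemma 3.2 to $Z\to Y$. One of the two coordinate projections of the resulting family has at least two elements. Call it $\mathcal C$. It is irreducible by Lemma 3.1, and $\pi\circ f$ is the same for all $f\in\mathcal C$. By (F3), each $f\in\mathcal C$ is onto and semi-open. Hence so is $W(\mathcal C)\to X$, and Proposition 3.3 applies. ∎

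## 4. Chaos from a proximal family of subsets

**Proposition 4.1.** *Let $\pi:X\to Y$ be an extension of minimal metric flows. Let $Q\subset2^X$ be a minimal subflow, each member of which lies in a fibre of $\pi$. Suppose that the induced extension $\theta:Q\to Y$ is proximal but not almost one-to-one. Then $\pi$ is generically chaotic.*

*Proof.* Write $Q_y=\theta^{-1}(y)$, and fix a continuity point $y_0$ of $y\mapsto Q_y$.

**Step 1. The members of $Q_{y_0}$ have no common point.** (This is a variant of [V, Theorem 2.3.5].)

Suppose $x_0$ is a common point. Given $z\in\pi^{-1}(y_0)$, choose $t_n$ with $t_nx_0\to z$. Then $t_ny_0\to y_0$, so $t_nQ_{y_0}\to Q_{y_0}$. Thus each $A\in Q_{y_0}$ is a limit of sets $t_nA_n$ with $A_n\in Q_{y_0}$. Since $t_nx_0\in t_nA_n$, we get $z\in A$. Hence $Q_{y_0}=\{\pi^{-1}(y_0)\}$. This makes $\theta$ almost one-to-one, a contradiction.

By compactness there are $A_1,\dots,A_r\in Q_{y_0}$ with empty intersection. So for some $\delta>0$ the tuple $\mathbf A=(A_1,\dots,A_r)$ lies in the open set
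$$\mathcal S=\Big\{(B_1,\dots,B_r)\in Q^r:\ \min_{z\in X}\max_i d(z,B_i)>\delta\Big\}.$$
Now fix a time scale $\mathcal H$.

**Step 2. There is a residual set $Y_0\subset Y$ with the following property.**

> $(*)$ For every $y\in Y_0$, every nonempty relatively open $\mathcal U\subset Q_y$ and every $j$, there are $\mathbf B\in\mathcal U^r$ and $t\in H_j$ with $t\mathbf B\in\mathcal S$.

Let $\mathcal V\subset Q$ be nonempty and open. Consider the set of $y$ for which there are $\mathbf B\in(\mathcal V\cap Q_y)^r$ and $t\in H_j$ with $t\mathbf B\in\mathcal S$. Let $\Omega(\mathcal V,j)$ be its interior. We first show that $\Omega(\mathcal V,j)\ne\emptyset$.

Consider the flow $R=\bigcup_y(Q_y)^r$. Since $\theta$ is proximal and $Q$ is minimal, the diagonal is the only minimal subset of $R$. So every orbit in $R$ meets $\mathcal V^r$. By compactness, $R\subset\bigcup_{g\in E}g\mathcal V^r$ for some finite $E\subset G$.

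Choose $s$ with $sE\subset H_j$, and then $g\in E$ with $s^{-1}\mathbf A\in g\mathcal V^r$. Put $t=sg\in H_j$. The tuple $t^{-1}\mathbf A$ lies over $t^{-1}y_0$ and belongs to the open set $\mathcal V^r\cap t^{-1}\mathcal S$. Since $t^{-1}y_0$ is also a continuity point, this open set meets $(Q_y)^r$ for all $y$ near $t^{-1}y_0$. Thus $\Omega(\mathcal V,j)\ne\emptyset$.

If an open set $O\subset Y$ meets $\theta(\mathcal V)$, then
$$\emptyset\ne\Omega(\mathcal V\cap\theta^{-1}O,j)\subset O\cap\Omega(\mathcal V,j).$$
Hence $\theta(\mathcal V)\setminus\Omega(\mathcal V,j)$ lies in the boundary of the open set $\Omega(\mathcal V,j)$, so it is nowhere dense. Remove these sets from $Y$, for all $j$ and all $\mathcal V$ in a countable base of $Q$. The remaining set $Y_0$ satisfies $(*)$.

The set $\pi^{-1}(Y_0)$ is residual. Fix any $x$ in it and put $y=\pi x$. We construct a chaotic subset of $\pi^{-1}(y)$ containing $x$.

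**Step 3. A jointly proximal selection from $Q_y$.**

The sets $g^{-1}H_j$, for $g\in G$ and $j\ge1$, have the finite intersection property. The intersection of their closures in $\beta G$ is nonempty, closed and $G$-invariant. It therefore contains a minimal left ideal $I$. Each ultrafilter in $I$ contains every $H_j$.

The union of the members of $Q$ is closed and invariant, so it equals $X$. Choose $A_0\in Q$ containing $x$; then $A_0\in Q_y$. Write $\circ$ for the action of $\beta G$ on $2^X$. For each $A\in Q_y$ choose an idempotent $v_A\in I$ with $v_A\circ A=A$, and define
$$\sigma(A)=v_Ax.$$
The pair $(v_A\circ A_0,v_A\circ A)$ is a.p. and lies in $R_\theta$, so $v_A\circ A_0=A$. The membership relation is closed and invariant in $X\times2^X$, and $x\in A_0$. Consequently
$$\sigma(A)\in A\qquad(A\in Q_y).\tag{1}$$
Fix $p\in I$. Since $pv_A=p$, we also have
$$p\,\sigma(A)=px\qquad(A\in Q_y).\tag{2}$$

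**Step 4. Separation.**

Fix a countable base of $X$. Remove from $Q_y$ every set $\sigma^{-1}(U)$, with $U$ in this base, that is meagre in $Q_y$. The remaining set $F$ is residual in $Q_y$. Put
$$C=\overline{\sigma(F)}\subset\pi^{-1}(y).$$
If an open set $U$ meets $C$, then it contains a basic neighbourhood of a point of $\sigma(F)$. Hence $F\cap\sigma^{-1}(U)$ is nonmeagre. In particular, it is dense in some nonempty open set $\mathcal U\subset Q_y$. This uses no measurability of $\sigma$.

Given $j$, property $(*)$ and the openness of $\mathcal S$ now give $B_1,\dots,B_r\in F\cap\sigma^{-1}(U)$ and $t\in H_j$ with $(tB_1,\dots,tB_r)\in\mathcal S$. For any $z\in X$ there is $i$ with $d(tz,tB_i)>\delta$. By (1), the point $c=\sigma(B_i)\in U\cap C$ satisfies $d(tz,tc)>\delta$. We have proved that, for all $z\in X$ and all $j$,
$$\{c\in C:\ d(tz,tc)>\delta\text{ for some }t\in H_j\}\ \text{ is dense in }C.\tag{3}$$

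Apply Lemma 2.2 to $W_n=\{x\}\times C^n$. By (2), and because $H_j\in p$, condition $(P_j)$ holds on the dense set $\{x\}\times\sigma(F)^n$. Condition $(S_j^{ik})$ holds densely by (3): keep $x_i$ fixed and move $x_k$. So there is a compact $K\subset C$ for which $K\cup\{x\}$ is $(\delta,\mathcal H)$-chaotic. ∎

## 5. Proof of Theorem A

A point in a chaotic subset of its fibre is not $\pi$-distal, so (a) and (b) exclude each other. Suppose that both fail.

A *stage* is a commutative square of extensions of minimal metric flows
$$\begin{array}{ccc}X_1&\xrightarrow{\ \varphi\ }&X\\ {\scriptstyle\pi_1}\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\ Y_1&\xrightarrow{\ \psi\ }&Y\end{array}$$
such that

(i) $\varphi$ is injective on each fibre of $\pi_1$;

(ii) $\varphi$ is almost one-to-one;

(iii) the $\psi$-distal points are residual in $Y_1$.

The extension $\pi$ itself, with identity maps, is a stage. The *trace* of a stage is the closed set $(\varphi\times\varphi)R_{\pi_1}\subset X\times X$. One stage lies *above* another if its two flows extend those of the other, compatibly with all the maps. Its trace is then contained in the trace of the other.

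By (F3) and Lemma 2.1, each of the properties in (ii) and (iii) is preserved under composition of extensions of minimal metric flows.

**Claim 1.** *In any stage, $\pi_1$ is not generically chaotic.*

By (i), the formula $\max\{d(\varphi z,\varphi z'),\,d_{Y_1}(\pi_1z,\pi_1z')\}$ defines a compatible metric on $X_1$. For this metric, $\varphi$ maps each fibre of $\pi_1$ isometrically into a fibre of $\pi$. It therefore maps chaotic subsets of fibres to chaotic subsets of fibres, with the same $\delta$. It also maps residual sets to residual sets. Since (b) fails, the claim follows.

**Claim 2.** *Above any stage there is a stage with strictly smaller trace.*

Apply (F4) to $\pi_1$. We obtain a proximal extension $\theta:Q\to Y_1$ and a RIC extension
$$\pi_2:X_2=\{(z,A):z\in A\in Q\}\to Q.$$
By Claim 1 and Proposition 4.1, $\theta$ is almost one-to-one. Hence the $\theta$-distal points are residual, and $X_2\to X_1$ is almost one-to-one. The latter map is also injective on the fibres of $\pi_2$. So $\pi_2$ defines a stage above the given one. Let $\varphi_2:X_2\to X$ be its projection.

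Suppose that $\pi_2$ is injective. Then (iii) shows that the $(\pi\varphi_2)$-distal points are residual in $X_2$. Let $z$ be such a point and put $x=\varphi_2z$. Let $x'$ be proximal to $x$, with $\pi x'=\pi x$. By (F1), $x'=vx$ for an idempotent $v$. The point $vz$ is proximal to $z$ and lies in the same fibre over $Y$. Thus $vz=z$, and so $x'=x$. This shows that $x$ is $\pi$-distal. Lemma 2.1 now gives (a), contrary to our assumption.

So $R_{\pi_2}$ strictly contains the diagonal and is not minimal. It has dense a.p. points, because $\pi_2$ is RIC. By Corollary 3.4 and Claim 1, it is not transitive. By (F5), $\pi_2$ factors as
$$X_2\xrightarrow{\ \pi_3\ }Z\xrightarrow{\ \lambda\ }Q,$$
with $\lambda$ distal and not injective. The flow $Z$ is metrizable, being a factor of $X_2$. Thus $\pi_3$ defines a stage above that of $\pi_2$.

Every fibre of $\lambda$ has at least two points. Indeed, a distal pair in one fibre can be moved into any other fibre by an element of $\beta G$, and its two points stay distinct.

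Choose $z\in X_2$ with $\varphi_2^{-1}(\varphi_2z)=\{z\}$. Then choose $z'$ with $\pi_2z'=\pi_2z$ and $\pi_3z'\ne\pi_3z$. The pair $(\varphi_2z,\varphi_2z')$ belongs to the trace of $\pi_2$. Suppose it were the image of some $(w,w')\in R_{\pi_3}$. Then $w=z$, so $w'$ and $z'$ lie in one fibre of $\pi_2$. Property (i) gives $w'=z'$, contradicting $\pi_3z'\ne\pi_3z$. This proves Claim 2.

**Claim 3.** *The inverse limit of a countable chain of stages is a stage.*

The limit flows are minimal and metrizable. Property (i) holds coordinatewise. A generic point of $X$ has a single preimage at every level, which gives (ii). By Lemma 2.1, a generic point of the limit of the base flows has all its coordinates distal over $Y$. Such a point is itself distal over $Y$, which gives (iii).

Claims 2 and 3 produce stages indexed by all countable ordinals, with strictly decreasing traces. But the second countable space $X\times X$ has no strictly decreasing $\omega_1$-sequence of closed sets. This contradiction proves Theorem A. ∎

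## 6. Proof of Theorem 1

The map $T$ is onto, since it is onto on each minimal set and these sets have dense union. Consider the natural extension
$$\widetilde X=\{(z_0,z_1,\dots):Tz_{i+1}=z_i\},\qquad \widetilde Tz=(Tz_0,z_0,z_1,\dots),$$
with the metric $\tilde d(z,z')=\sum_{i\ge0}2^{-i-1}d(z_i,z_i')$.

The sets $\{z:z_m\in U\}$, with $U$ open, form a base. It follows that $\widetilde X$ is transitive. The natural extensions of the minimal subsets of $X$ are minimal and have dense union. So $\widetilde X$ is an M-flow for $G=\mathbb Z$. For $n\ge m\ge1$ we have
$$\tilde d(\widetilde T^nz,\widetilde T^nz')\le\max_{0\le i<m}d(T^{n-i}z_0,T^{n-i}z_0')+2^{-m}\operatorname{diam}X.\tag{4}$$

Suppose that $\widetilde X$ is minimal and has a distal point $z$. Then $X$ is minimal. Let $z'_0$ be proximal to $z_0$, and lift it to $z'\in\widetilde X$. By continuity, the orbits of $z_0$ and $z_0'$ are arbitrarily close on arbitrarily long intervals of time. By (4), $z'$ is proximal to $z$, so $z'=z$. Thus $X$ is minimal and point-distal.

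In every other case, Theorem A or Theorem B applies with $H_j=\{n\ge j\}$ and gives a $(\delta,\mathcal H)$-chaotic set $L\subset\widetilde X$. By (4), distinct $z,z'\in L$ satisfy $\limsup_nd(T^nz_0,T^nz_0')\ge\delta$. In particular, $z\mapsto z_0$ is injective on $L$. Its image $L_0$ is compact and uncountable, and $\liminf_n\operatorname{diam}T^nL_0=0$. Take $K$ to be any Cantor subset of $L_0$. ∎

## 7. Two limits of Theorem B

First, density of a.p. points cannot be replaced by the existence of an ergodic measure with full support.

**Example 7.1.** *There is a non-minimal homeomorphism with a fully supported ergodic measure whose scrambled sets have at most two points.*

Let $q_i=2^{i+1}$, and let $Z=\prod_{i\ge1}\{0,\dots,q_i-1\}$ be the odometer. The set
$$F=\{k\in Z:k_i\notin\{0,q_i-1\}\text{ for all }i\}$$
is closed and nowhere dense, and it has positive Haar measure. Put $\xi(k)=(1_F(k+n))_{n\in\mathbb Z}$.

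If $k\in F$ and $|n|<q_1\cdots q_m$, then adding $n$ changes no digit of $k$ beyond the $(m+1)$st. Hence $\xi$ is continuous on $F$, and so on each integer translate of $F$. It follows that
$$X_0=\{(k,\xi(k)):k\in Z\}\cup(Z\times\{\mathbf 0\})$$
is closed in $Z\times\{0,1\}^{\mathbb Z}$. It is invariant under the product of the rotation and the shift.

Let $\mu$ be the image of Haar measure under $k\mapsto(k,\xi(k))$, and let $X\subset X_0$ be its support. The measure $\mu$ is ergodic. The set $X$ projects onto $Z$, and $F+\mathbb Z$ is meagre. So $X$ meets, and hence contains, the minimal set $Z\times\{\mathbf 0\}$. That set has measure less than one, so $X$ is not minimal. Proximal points have the same first coordinate, and each fibre over $Z$ has at most two points. ∎

Second, the residual set in Theorem B need not be the whole space. The next example also gives a negative answer to the question in [HKZ] of whether all non-minimal M-systems are Li–Yorke sensitive.

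**Example 7.2.** *There is a non-minimal transitive homeomorphism with dense minimal points that has a point proximal, in forward time, only to itself.*

Let $\ell(m)$ be the largest $k$ with $4^k\mid m$, and put $\ell(0)=\infty$. Let $\mathcal B$ be the set of functions $b:\mathbb Z\to\mathbb N_0$ that have a power of $4$ as a period and satisfy
$$|b(m+1)-b(m)|\le1,\qquad b(m+n)\le b(m)\quad(m\in\mathbb Z,\ 0\le n\le\ell(m)).$$
This set contains the constants and is closed under pointwise maxima and minima. With $\mathbb Z_2$ the $2$-adic integers, define
$$X=\overline{\{(m,\,b(m+\cdot)):m\in\mathbb Z,\ b\in\mathcal B\}}\subset\mathbb Z_2\times(\mathbb N_0\cup\{\infty\})^{\mathbb Z}.$$
The map is again the product of the rotation and the shift. The orbit closure of each $(0,b)$ is the graph of a continuous function on $\mathbb Z_2$, so it is minimal. Thus minimal points are dense, and $X$ is not minimal.

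*Transitivity.* Fix $b,b'\in\mathcal B$, an integer $L$ bounding both, and an integer $R\ge1$. Let $P$ be a power of $4$ with $2P/3\ge4L+2R$. Call $n\in[0,P)$ *free* if it lies in no interval $[m,m+\ell(m))$ with $0<m<P$. Since $\sum_{0<m<P}\ell(m)\le P/3$, at least $2P/3$ integers are free.

Let $h:\mathbb Z\to\{0,\dots,L\}$ be $P$-periodic with $h(0)=L$. Suppose it changes, by $\pm1$, only at steps $n\to n+1$ with $n$ free modulo $P$. Then $h\in\mathcal B$. Indeed, $h$ is maximal at multiples of $P$, and it is constant on $[m,m+\ell(m)]$ for every other $m$.

Choose such an $h$ that uses the first $2L+R$ free steps to descend to $0$, wait for $R$ steps, and return to $L$. Let $h'$ do the same on the next $2L+R$ free steps. Then
$$b''=\max\{\min(b,h),\min(b',h')\}\in\mathcal B$$
agrees with $b$ on one interval of length $R$, and with $b'$ on another. Now fix neighbourhoods of a point in the orbit of $(0,b)$ and of a point in the orbit of $(0,b')$. For large $R$, periodicity shows that the orbit of the minimal point $(0,b'')$ meets both. Hence $X$ is transitive.

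*The exceptional point.* The point $x=(0,\boldsymbol\infty)$ belongs to $X$, since $\boldsymbol\infty$ is a limit of constants. A point proximal to $x$ has the form $(0,c)$, where $c=\lim_ib_i(m_i+\cdot)$ and $\ell(m_i)\to\infty$. By the Lipschitz condition, $c$ is either identically $\infty$ or everywhere finite. In the second case $c(n)\le c(0)$ for all $n\ge0$, so $(0,c)$ is not proximal to $x$ in forward time. ∎

## References

[AGHSY] E. Akin, E. Glasner, W. Huang, S. Shao, X. Ye, *Sufficient conditions under which a transitive system is chaotic*, Ergodic Theory Dynam. Systems 30 (2010), 1277–1310.

[AK] E. Akin, S. Kolyada, *Li–Yorke sensitivity*, Nonlinearity 16 (2003), 1421–1433.

[Ar] T. Arai, *Devaney's and Li–Yorke's chaos in uniform spaces*, J. Dyn. Control Syst. 24 (2018), 93–100.

[Au] J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.

[CS] Y. Cao, S. Shao, *Almost proximal extensions of minimal flows*, arXiv:2112.10353.

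[D] X. Dai, *On M-dynamics and Li-Yorke chaos of extensions of minimal dynamics*, arXiv:2301.05441.

[DT] X. Dai, X. Tang, *Devaney chaos, Li-Yorke chaos, and multi-dimensional Li-Yorke chaos for topological dynamics*, arXiv:1706.06342.

[E] R. Ellis, *The Veech structure theorem*, Trans. Amer. Math. Soc. 186 (1973), 203–218.

[EGS] R. Ellis, S. Glasner, L. Shapiro, *Proximal-isometric flows*, Adv. Math. 17 (1975), 213–260.

[G] S. Glasner, *Proximal Flows*, Lecture Notes in Math. 517, Springer, 1976.

[H] J. Hantáková, *Li-Yorke sensitivity does not imply Li-Yorke chaos*, arXiv:1711.10763.

[HKZ] W. Huang, S. Kolyada, G. Zhang, *Auslander-Yorke dichotomy theorem, multi-sensitivity and Lyapunov numbers*, arXiv:1504.00587.

[HY] W. Huang, X. Ye, *Devaney's chaos or 2-scattering implies Li–Yorke's chaos*, Topology Appl. 117 (2002), 259–272.

[SY] S. Shao, X. Ye, *A non-PI minimal system is Li-Yorke sensitive*, Proc. Amer. Math. Soc. 146 (2018), 1105–1112.

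[V] W. A. Veech, *Topological dynamics*, Bull. Amer. Math. Soc. 83 (1977), 775–830.

[dV] J. de Vries, *Elements of Topological Dynamics*, Kluwer, 1993.
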